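\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\EE{\mathbb{E}}
\newcommand\HH{\mathbb{H}^+}
\newcommand\cM{\mathcal{M}}
\newcommand\cD{\mathcal{D}}
\newcommand\ee{\varepsilon}

\title[Subordination from a telescoping identity]{Operator-valued free multiplicative convolution: subordination from a telescoping identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the subordination theorem of Belinschi, Speicher, Treilhard and Vargas for products of operator-valued free random variables. The subordination function is defined by a closed formula. A telescoping identity expresses the error of the $n$th iterate through one alternating product of centered elements, and this product decays geometrically. Only the definition of freeness and the positivity of the conditional expectation are used: there is no $S$-transform, no fixed point theorem and no analytic continuation. The proof works in $C^*$-algebras, needs no invertibility assumption on the expectations, and gives norm convergence at an explicit rate.
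\end{abstract}

\maketitle

\section{Introduction}

Many random matrix models, block matrices among them, are asymptotically free only with amalgamation over a subalgebra $B$. Their limiting spectra are then described by operator-valued free convolutions. These can rarely be written down, and the practical way to compute them is subordination: a transform of the sum or product of two free variables equals the same transform of one of them, evaluated at a different point.

Subordination was discovered by Voiculescu \cite{V3} and Biane \cite{Biane}, and extended to tracial operator-valued spaces in \cite{V2000,FreeMarkov}. Belinschi and Bercovici \cite{BB07} obtained the scalar subordination functions by iteration. For products of $B$-valued variables, subordination together with a convergent iteration is the main result of Belinschi, Speicher, Treilhard and Vargas \cite[Theorem 2.2]{BSTV}. Our aim is a simple proof of that theorem.

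The proof in \cite{BSTV} has a local and a global part. Near zero, a fixed point equation is derived from the twisted multiplicativity of Dykema's $S$-transform \cite{Dykema}, and solved with the Earle--Hamilton theorem. The result is then carried to the whole domain by the Nevanlinna representation, normal families, weak compactness and the identity principle. Later work offers improvements of each part. Speicher \cite{Speicher} gave a short derivation of Dykema's formula from free cumulants, and Lehner and Szpojankowski \cite{LS} reach local subordination through Boolean cumulants. For sums, Belinschi, Mai and Speicher \cite{BMS} apply the Earle--Hamilton theorem at every point of the domain, and identify the fixed point by the $R$-transform and analytic continuation. A proof assembled from these improvements still needs three separate things: a power series identity, a fixed point theorem, and a continuation argument that joins them.

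We replace all three by one computation, made at a single point of the domain. After a change of variables, the problem concerns the inverse $R=(p+q)^{-1}$ of a sum of two free elements. Suitably measured, the errors $X_k$ of the successive half-steps of the iteration satisfy
\[
X_k=(1-X_{k-1})\alpha_k,
\]
where the $\alpha_k$ are centered and come alternately from the two free algebras. When this recursion is expanded, freeness annihilates every term except $\pm X_0\alpha_1\cdots\alpha_n$, and a positivity estimate shows that this term is exponentially small in mean square. This proves at once that the iteration converges and that its limit is the subordination function.

Several ingredients have earlier sources. Centering resolvents, so that the definition of freeness applies to them, is Haagerup's device \cite{Haagerup}; see also \cite[Section 2.5]{Tao}. Lehner \cite{Lehner} controlled the resulting alternating series by $L^2$-norms in order to compute spectra. Lenczewski \cite{Lenczewski} related subordination and its approximants to branches of the free product space. Quotients of expected resolvents, like our formula \eqref{omega}, serve as approximate subordination functions in random matrix theory \cite{PV,Kargin}. The passage from a product to a sum by inverting one factor is used in \cite{BSTV} for the tracial case. Finally, Lemma \ref{step} below is a Schur complement computation, which refines the positivity statements of \cite{BPV} and \cite[Lemma 2.3]{BSTV}. What we believe to be new is to center the resolvents along an arbitrary orbit of the iteration, so that no fixed point has to be known in advance, and to use the imaginary parts of that orbit as weights in the $L^2$ estimate. No result from these papers is assumed.

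Section 2 contains the theorem and its complete proof. In Section 3 we read off an error bound for the algorithm.

\section{Products of operator-valued free random variables}

Throughout, $\cM$ is a unital $C^*$-algebra, $B\subseteq\cM$ is a $C^*$-subalgebra with the same unit, and $\EE\colon\cM\to B$ is a conditional expectation, that is, a positive unital $B$-bimodule map. This includes the von Neumann algebra setting of \cite{BSTV}. An element $t$ is \emph{centered} if $\EE[t]=0$.

\begin{definition}
Two subalgebras of $\cM$ containing $B$ are \emph{free over $B$} if every nonempty product of centered elements, taken alternately from the two subalgebras, is centered. Two elements are free over $B$ if the $*$-algebras that they generate together with $B$ are.
\end{definition}

Since $\EE$ is continuous, freeness passes to norm closures. These closures are $C^*$-algebras, so they contain the inverses of their invertible elements.

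We write $t>0$ if $t\ge\ee$ for some real $\ee>0$, and we put $\Im t=(t-t^*)/2i$ and $\HH(B)=\{b\in B\colon\Im b>0\}$. Two elementary facts will be used. First, if $\Im t>0$, then $t$ is invertible and
\[
\Im(-t^{-1})=(t^{-1})^*(\Im t)\,t^{-1}>0.
\]
Hence $\EE[t^{-1}]$ is invertible too, and $w\mapsto-w^{-1}$ is an involution of $\HH(B)$. Second, expanding $\EE[(r-\EE[r])^*(r-\EE[r])]\ge0$ gives $\EE[r]^*\EE[r]\le\EE[r^*r]$, and so
\begin{equation}\label{CS}
\EE[st]^*\,\EE[st]\le\|s\|^2\,\EE[t^*t],\qquad s,t\in\cM.
\end{equation}

\subsection{The transforms}

For $t\in\cM$, consider the following functions of $c\in B$:
\begin{itemize}
\item the moment series and the eta transform,
\[
M_t(c)=\EE\left[(1-ct)^{-1}\right],\qquad\eta_t(c)=1-M_t(c)^{-1};
\]
\item the h transform,
\[
h_t(c)=\EE\left[t(1-ct)^{-1}\right]M_t(c)^{-1};
\]
\item its additive counterpart,
\[
\phi_t(c)=\EE\left[(c+t)^{-1}\right]^{-1}-c.
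\]
\end{itemize}
Each is defined on the open set where the inverses in its formula exist. It is Fr\'echet analytic there, being built from products, inverses and bounded linear maps. From $c\,\EE[t(1-ct)^{-1}]=M_t(c)-1$ we get
\begin{equation}\label{etah}
\eta_t(c)=c\,h_t(c).
\end{equation}
Thus $h_t$ is the function $c^{-1}\eta_t(c)$ of \cite{BSTV}, written so that $c$ need not be invertible.

\subsection{A direct way to the subordination function}

The following statement contains \cite[Theorem 2.2]{BSTV}. There, $\EE[y]$ is assumed to be invertible and $\omega_2$ is asserted to be G\^ateaux holomorphic.

\begin{theorem}\label{main}
Let $x>0$ and $y=y^*$ in $\cM$ be free over $B$, and let $\cD=\{b\in B\colon\Im(bx)>0\}$. The formula
\begin{equation}\label{omega}
\omega_2(b)=\EE\left[(1-bxy)^{-1}\right]^{-1}\EE\left[(1-bxy)^{-1}bx\right]
\end{equation}
defines a Fr\'echet analytic map $\omega_2\colon\cD\to\HH(B)$ with the following properties.
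\begin{enumerate}
\item $\eta_y(\omega_2(b))=\eta_{xy}(b)$ for all $b\in\cD$.
\item Both $\omega_2(b)$ and $b^{-1}\omega_2(b)$ extend analytically to a neighbourhood of zero.
\item For $b\in\cD$, the map $g_b(w)=bh_x(h_y(w)b)$ is a well-defined analytic self-map of $\HH(B)$, and $g_b^{\circ n}(w)\to\omega_2(b)$ in norm for every $w\in\HH(B)$.
\end{enumerate}
Furthermore, $\omega_1(b):=h_y(\omega_2(b))b$ satisfies
\[
\eta_{xy}(b)=\omega_2(b)\,\eta_x(\omega_1(b))\,\omega_2(b)^{-1},\qquad b\in\cD.
\]
\end{theorem}

The proof consists of two lemmas and a change of variables. The first lemma describes one half-step of the iteration and does not involve freeness.

\begin{lemma}\label{step}
Let $t\in\cM$ and $c\in B$ satisfy $\Im t\ge0$, $\Im c\ge0$ and $\Im(c+t)>0$. Put
\[
d=\phi_t(c),\qquad\alpha=(c+t)^{-1}(t-d).
\]
Then $\alpha$ is centered and $0\le\EE[\alpha^*(\Im c)\alpha]\le\Im d$. If $\Im t\ge\ee$ for a real $\ee>0$, then also
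\[
\Im d\ge\ee,\qquad\|d\|\le\frac{\|t\|^2}{\ee},\qquad
\EE[\alpha^*(\Im c)\alpha]\le\Bigl(1-\frac{\ee^2}{\|t\|^2}\Bigr)\Im d.
\]
\end{lemma}

\begin{proof}
Let $v=1-\alpha=(c+t)^{-1}(c+d)$. The definition of $d$ says that $\EE[v]=1$, so $\alpha$ is centered. From $tv=d+c\alpha$ we obtain $\EE[tv]=d$ and $\EE[v^*tv]=d-\EE[\alpha^*c\alpha]$. Taking imaginary parts,
\begin{equation}\label{energy}
\Im d=\EE[v^*(\Im t)v]+\EE[\alpha^*(\Im c)\alpha].
\end{equation}
Both terms are nonnegative, which proves the first claim.

If $\Im t\ge\ee$, the first term is at least $\ee\,\EE[v^*v]$. By \eqref{CS},
\[
\|d\|^2=\|\EE[tv]\|^2\le\|t\|^2\|\EE[v^*v]\|\le\|t\|^2\|d\|/\ee,
\]
so $\|d\|\le\|t\|^2/\ee$. Since $\EE[v^*v]=1+\EE[\alpha^*\alpha]\ge1$, identity \eqref{energy} now gives
\[
\Im d-\EE[\alpha^*(\Im c)\alpha]\ge\ee\ge\frac{\ee^2}{\|t\|^2}\,\Im d.\qedhere
\]
\end{proof}

The second lemma is the core of the argument.

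\begin{lemma}\label{sum}
Let $p,q\in\cM$ be free over $B$, with $\Im p>0$ and $q=q^*$. Put
\[
R=(p+q)^{-1},\qquad\zeta=\EE[R]^{-1}\EE[Rp].
\]
Then $\phi_p\circ\phi_q$ maps $\HH(B)$ into itself, and its iterates converge in norm to $\zeta$ from every starting point. Moreover, $\zeta\in\HH(B)$ and $\EE[R]=\EE[(\zeta+q)^{-1}]$.
\end{lemma}

\begin{proof}
Fix $c_0\in\HH(B)$ and real $\ee,\delta>0$ with $\Im p\ge\ee$ and $\Im c_0\ge\delta$. Let $t_k=p$ for even $k$ and $t_k=q$ for odd $k$, and define
\[
c_k=\phi_{t_k}(c_{k-1}),\qquad\alpha_k=(c_{k-1}+t_k)^{-1}(t_k-c_k),\qquad k\ge1.
\]
By induction, Lemma \ref{step} applies at each step: it gives $\Im c_k\ge0$ for odd $k$, and $\Im c_k\ge\ee$, $\|c_k\|\le\|p\|^2/\ee$ for even $k\ge2$. The $\alpha_k$ are centered, and they lie alternately in the free algebras $C^*(B,q)$ and $C^*(B,p)$.

\smallskip
\emph{The telescoping identity.} Put $X_k=R(t_k-c_k)$ for $k\ge0$. As $t_{k-1}+t_k=R^{-1}$, we have $1-X_{k-1}=R(c_{k-1}+t_k)$, and hence $X_k=(1-X_{k-1})\alpha_k$. Therefore
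\[
X_n=\alpha_n-\alpha_{n-1}\alpha_n+\dots+(-1)^{n-1}\alpha_1\cdots\alpha_n+(-1)^nX_0\,\alpha_1\cdots\alpha_n.
\]
By freeness, all terms but the last are centered. With $W_n=\alpha_1\cdots\alpha_n$, this means
\begin{equation}\label{error}
\EE[Rt_n]-\EE[R]\,c_n=(-1)^n\,\EE[X_0W_n].
\end{equation}

\smallskip
\emph{Decay of $W_n$.} Fix $n$. For $0\le k\le n$ put $T_k=\alpha_{k+1}\cdots\alpha_n$, with $T_n=1$, and $e_k=\EE[T_k^*(\Im c_k)T_k]$. For $k\ge1$, the element $s_k=\alpha_k^*(\Im c_{k-1})\alpha_k$ lies in the same algebra as $\alpha_k$. So $T_k^*(s_k-\EE[s_k])T_k$ is an alternating product of centered elements, and freeness gives
\[
e_{k-1}=\EE[T_k^*s_kT_k]=\EE\bigl[T_k^*\,\EE[s_k]\,T_k\bigr].
\]
By Lemma \ref{step}, it follows that $e_{k-1}\le e_k$ for odd $k$ and $e_{k-1}\le\theta e_k$ for even $k$, where $\theta=1-\ee^2/\|p\|^2\in[0,1)$. Thus
\begin{equation}\label{decay}
\delta\,\EE[W_n^*W_n]\le e_0\le\theta^{\lfloor n/2\rfloor}\,\Im c_n.
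\end{equation}

\smallskip
\emph{Passing to the limit.} By \eqref{CS} and \eqref{decay}, the right-hand side of \eqref{error} tends to zero along any subsequence on which $c_n$ is bounded. The even terms are bounded, so $c_{2n}\to\zeta$, and in particular $\Im\zeta\ge\ee$. By continuity $c_{2n+1}\to\phi_q(\zeta)$. So the odd terms are bounded too, and \eqref{error} gives $\EE[R]\phi_q(\zeta)=\EE[Rq]$. Adding $\EE[R]\zeta=\EE[Rp]$, we find $\EE[R](\zeta+\phi_q(\zeta))=1$. By the definition of $\phi_q$, this is the last claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $b\in\cD$. Then $bx$ is invertible, and hence so is $b$. The element $p=-(bx)^{-1}$ lies in $C^*(B,x)$ and has $\Im p>0$. Let $R$ and $\zeta$ be as in Lemma \ref{sum}, with $q=y$. For $w\in\HH(B)$ put
\[
c=-w^{-1},\qquad u=\phi_y(c),\qquad d=\phi_p(u),
\]
so that $\Im u\ge0$ and $\Im d>0$. Since $cw=-1$ and $p\,bx=bx\,p=-1$, we have
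\begin{equation}\label{three}
\begin{gathered}
(1-wy)^{-1}=(c+y)^{-1}c,\qquad(1-ubx)^{-1}=p(u+p)^{-1},\\
(1-bxy)^{-1}=Rp.
\end{gathered}
\end{equation}
We apply $\EE$ to these three identities in turn.

The first gives $M_y(w)=(c+u)^{-1}c=(1-wu)^{-1}$. So $\eta_y(w)=wu$ and $h_y(w)=u$.

The second gives $M_x(ub)=1-u(u+d)^{-1}=d(u+d)^{-1}$, which is invertible, and also $\EE[bx(1-ubx)^{-1}]=-(u+d)^{-1}$. Hence $h_x(ub)$ is defined, and
\[
g_b(w)=bh_x(ub)=-d^{-1}\in\HH(B).
\]
Thus $g_b$ is an analytic self-map of $\HH(B)$, conjugate to $\phi_p\circ\phi_y$ by the involution $w\mapsto-w^{-1}$. By Lemma \ref{sum}, $g_b^{\circ n}(w)\to-\zeta^{-1}\in\HH(B)$.

The third gives $M_{xy}(b)=\EE[R]\zeta$, which is invertible, and $\EE[(1-bxy)^{-1}bx]=-\EE[R]$. So \eqref{omega} is defined, hence analytic, on $\cD$, and $\omega_2(b)=-\zeta^{-1}$. This proves part (3). Part (1) follows from Lemma \ref{sum} and the first identity in \eqref{three}:
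\[
M_y(\omega_2(b))=\EE[(\zeta+y)^{-1}]\,\zeta=\EE[R]\,\zeta=M_{xy}(b).
\]

For part (2), the relation $(1-bxy)^{-1}b=b(1-xyb)^{-1}$ turns \eqref{omega} into
\[
b^{-1}\omega_2(b)=\EE\left[(1-xyb)^{-1}\right]^{-1}\EE\left[(1-xyb)^{-1}x\right],\qquad b\in\cD.
\]
By the Neumann series, the right-hand side is also defined and analytic for $\|b\|\|xy\|<1/2$. Multiplying it on the left by $b$ extends $\omega_2$.

Finally, write $\omega=\omega_2(b)$. Part (3) and continuity give $g_b(\omega)=\omega$. By \eqref{etah},
\[
\eta_x(\omega_1(b))=h_y(\omega)\,g_b(\omega)=h_y(\omega)\,\omega=\omega^{-1}\eta_y(\omega)\,\omega=\omega^{-1}\eta_{xy}(b)\,\omega.\qedhere
\]
\end{proof}

We add two remarks, which are not needed for the proof.

\begin{remark}
If $\EE[y]$ is invertible, as in \cite{BSTV}, then so is $u=h_y(w)$ for every $w\in\HH(B)$. In that case one may read $h_x(ub)$ literally as $(ub)^{-1}\eta_x(ub)$. Indeed, take $t=y$ and $c=-w^{-1}$ in Lemma \ref{step}, and let $\Im c\ge\delta>0$. Then $\EE[y]-u=\EE[y\alpha]$, so \eqref{CS} gives
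\[
(\EE[y]-u)^*(\EE[y]-u)\le\delta^{-1}\|y\|^2\,\Im u.
\]
Represent $B$ faithfully on a Hilbert space. If $u$ were not invertible, there would be unit vectors $\xi_k$ with $u\xi_k\to0$ or $u^*\xi_k\to0$. As $\Im u\ge0$, in either case $(\Im u)\xi_k\to0$, and thus $u\xi_k\to0$. The inequality would then force $\EE[y]\xi_k\to0$, which is impossible.
\end{remark}

\begin{remark}
Let $x,y$ be selfadjoint and free over $B$, and let $b\in\HH(B)$. Lemma \ref{sum} with $p=b-x$ and $q=-y$ gives the additive subordination relation $\EE[(b-x-y)^{-1}]=\EE[(\zeta-y)^{-1}]$, together with the convergence of the iteration in \cite[Theorem 2.2]{BMS}. One lemma serves for both sums and products because $\Im p$ is not required to lie in $B$.
\end{remark}

\section{An error bound for the numerical iteration}

The spectral distributions in \cite[Section 3]{BSTV} are computed by iterating $g_b$. Under the hypotheses of Theorem \ref{main}, our proof also says how many steps suffice.

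\begin{prop}
Let $b\in\cD$, $w\in\HH(B)$ and $p=-(bx)^{-1}$. Choose real $\ee,\delta>0$ with $\Im p\ge\ee$ and $\Im(-w^{-1})\ge\delta$. Then, for all $n\ge1$,
\[
\|g_b^{\circ n}(w)-\omega_2(b)\|\le
\frac{\|p\|\,\|p+y\|^2\,\|p+w^{-1}\|}{\ee^{9/2}\,\delta^{1/2}}
\Bigl(1-\frac{\ee^2}{\|p\|^2}\Bigr)^{n/2}.
\]
\end{prop}

\begin{proof}
Take $q=y$ and $c_0=-w^{-1}$ in the proof of Lemma \ref{sum}. By \eqref{CS}, \eqref{error} and \eqref{decay},
\[
\|c_{2n}-\zeta\|\le\|\EE[R]^{-1}\|\,\|R\|\,\|p+w^{-1}\|\,\frac{\|p\|\,\theta^{n/2}}{\sqrt{\ee\delta}}.
\]
Lemma \ref{step} bounds the norm of $\EE[R]^{-1}=\phi_{p+y}(0)$ by $\|p+y\|^2/\ee$. The elements $p+y$, $c_{2n}$ and $\zeta$ have imaginary part at least $\ee$, so their inverses have norm at most $1/\ee$. It remains to write $g_b^{\circ n}(w)-\omega_2(b)=\zeta^{-1}(c_{2n}-\zeta)c_{2n}^{-1}$.
\end{proof}

The rate does not depend on $y$. At the scalar points $b=z\cdot1$, $\Im z>0$, which are the ones needed for Stieltjes inversion, we may take $\ee=\Im z/(|z|^2\|x\|)$. Then
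\[
\frac{\ee}{\|p\|}=\frac{\sin(\arg z)}{\|x\|\,\|x^{-1}\|},
\]
so the rate depends only on the argument of $z$ and the condition number of $x$.

\begin{thebibliography}{99}

\bibitem{BB07} S. T. Belinschi and H. Bercovici, \emph{A new approach to subordination results in free probability}, J. Anal. Math. \textbf{101} (2007), 357--365.

\bibitem{BMS} S. T. Belinschi, T. Mai and R. Speicher, \emph{Analytic subordination theory of operator-valued free additive convolution and the solution of a general random matrix problem}, J. Reine Angew. Math. \textbf{732} (2017), 21--53; arXiv:1303.3196.

\bibitem{BPV} S. T. Belinschi, M. Popa and V. Vinnikov, \emph{Infinite divisibility and a non-commutative Boolean-to-free Bercovici--Pata bijection}, J. Funct. Anal. \textbf{262} (2012), 94--123.

\bibitem{BSTV} S. T. Belinschi, R. Speicher, J. Treilhard and C. Vargas, \emph{Operator-valued free multiplicative convolution: analytic subordination theory and applications to random matrix theory}, Int. Math. Res. Not. IMRN (2015), 5933--5958. Numbering refers to arXiv:1209.3508.

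\bibitem{Biane} P. Biane, \emph{Processes with free increments}, Math. Z. \textbf{227} (1998), 143--174.

\bibitem{Dykema} K. Dykema, \emph{On the $S$-transform over a Banach algebra}, J. Funct. Anal. \textbf{231} (2006), 90--110.

\bibitem{Haagerup} U. Haagerup, \emph{On Voiculescu's $R$- and $S$-transforms for free non-commuting random variables}, Fields Inst. Commun. \textbf{12} (1997), 127--148.

\bibitem{Kargin} V. Kargin, \emph{Subordination for the sum of two random matrices}, Ann. Probab. \textbf{43} (2015), 2119--2150.

\bibitem{Lehner} F. Lehner, \emph{On the computation of spectra in free probability}, J. Funct. Anal. \textbf{183} (2001), 451--471.

\bibitem{LS} F. Lehner and K. Szpojankowski, \emph{Boolean cumulants and subordination in free probability}, arXiv:1907.11442.

\bibitem{Lenczewski} R. Lenczewski, \emph{Operators related to subordination for free multiplicative convolutions}, arXiv:math/0703409.

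\bibitem{PV} L. Pastur and V. Vasilchuk, \emph{On the law of addition of random matrices}, Comm. Math. Phys. \textbf{214} (2000), 249--286.

\bibitem{Speicher} R. Speicher, \emph{A short proof for the twisted multiplicativity property of the operator-valued $S$-transform}, Complex Anal. Oper. Theory \textbf{16} (2022), article 81.

\bibitem{Tao} T. Tao, \emph{Topics in Random Matrix Theory}, Graduate Studies in Mathematics 132, Amer. Math. Soc., 2012.

\bibitem{V3} D. Voiculescu, \emph{The analogues of entropy and of Fisher's information measure in free probability theory, I}, Comm. Math. Phys. \textbf{155} (1993), 71--92.

\bibitem{V2000} D. Voiculescu, \emph{The coalgebra of the free difference quotient and free probability}, Int. Math. Res. Not. (2000), 79--106.

\bibitem{FreeMarkov} D. Voiculescu, \emph{Analytic subordination consequences of free Markovianity}, Indiana Univ. Math. J. \textbf{51} (2002), 1161--1166.

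\end{thebibliography}

\end{document}
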